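\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mass}{\mathbf{M}}
\newcommand{\Flat}{\mathbf{F}}
\newcommand{\dP}{d_{\mathrm{P}}}
\newcommand{\dhom}{d_{\mathrm{Hom}}}
\newcommand{\dacy}{\delta_{\mathrm{Acy}}}
\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{CC}{Continuity theorem of Cohen-Steiner and Commaret}
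\newtheorem*{MR}{Main Result}

\title{Existence and sharp stability of normal cycles for sets of finite Morse mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen-Steiner and Commaret proved that the normal cycles of smooth domains converge when the domains converge in a $C^0$ sense and the masses stay bounded. We prove a sharp quantitative form of this theorem, without smoothness. The Morse mass of a compact subset of $\R^d$ is the average number of homological events of a height function on an affine section. We show that every compact set of finite Morse mass admits a normal cycle. The flat distance between two such cycles is at most a dimensional constant, times the sum of the Morse masses, times the square root of the homotopy distance. Against smooth forms the rate is linear. Both rates are optimal. For smooth domains, the Morse mass is comparable to the mass of the normal cycle. For polyhedra it is not, and a bound on the mass of the normal cycle does not imply continuity.
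\end{abstract}

\section{Introduction}

The normal cycle $N_X$ of a compact set $X\subset\R^d$ is an integral current that plays the role of its unit normal bundle. It encodes Federer's curvature measures \cite{Fed59,Zah}. Fu \cite{FuSub} showed that it is determined by the Euler characteristics of the intersections of $X$ with half-spaces (Theorem~\ref{th:fu} below). This gives a definition for arbitrary compact sets, and raises two questions: which sets admit a normal cycle, and how does it depend on the set? Existence is known for sets of positive reach \cite{Zah}, subanalytic sets \cite{FuSub} and WDC sets \cite{PR}, among others; see \cite{RZ}.

A recent theorem \cite{CC} addresses both questions. It involves two measures of proximity. The \emph{homotopy distance} $\dhom(X,Y)$ is the infimum of the $\eps$ for which there are homotopy inverse maps between $X$ and $Y$ moving points by at most $\eps$, with homotopies moving points by at most $2\eps$. The quantity $\dacy(X,Y)$ is the infimum of the $\eps$ for which some closed set of pairs $(x,y)\in X\times Y$ with $|x-y|\le\eps$ projects onto both factors with acyclic fibers.

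\begin{CC}
Let $X_n$ be smooth compact domains converging to a compact set $X$ for $\dhom$ or $\dacy$. If the masses of the $N_{X_n}$ are bounded, then $X$ admits a normal cycle and $N_{X_n}\to N_X$ in the flat norm.
\end{CC}

It is deduced in \cite{CC} that compact sets definable in an o-minimal structure admit a normal cycle. The proof of the theorem rests on compactness and uniqueness, and gives no rate. Rates are known under geometric hypotheses. Square root rates for curvature measures were obtained for sets of positive reach \cite{CCM}, for offsets of sets of positive $\mu$-reach \cite{CCLT}, and for convex bodies \cite{HS}; the last paper also gives a H\"older estimate for normal cycles of convex bodies. For the homotopy distance, a linear rate is proved in \cite{PIV}, following \cite{CE}, for the intrinsic volumes of sets of positive reach. These are the values of $N_X$ on finitely many particular forms.

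In this paper we find the optimal rate for the whole normal cycle. We also replace smoothness, and the approximating sequence itself, by an intrinsic condition. For a continuous function $f$ on a compact set $Z$, let $\beta(Z,f)\in\mathbb N\cup\{\infty\}$ be the number of finite endpoints in the \v{C}ech barcode of its sublevel sets (Section~\ref{sec:pers}). Write $h_b(x)=\scal bx$.

\begin{definition}[Morse mass]
For a compact set $X\subset\R^d$ and a linear subspace $E$, let
\[
\tau_E(X)=\int_{y\in E^\perp}\int_{b\in E,\ |b|\le1}\beta\bigl(X\cap(E+y),h_b\bigr)\,db\,dy .
\]
Let $\tau_j(X)$ be the mean of $\tau_E(X)$ over the subspaces of dimension $j$. The \emph{Morse mass} of $X$ is $\tau(X)=\tau_1(X)+\dots+\tau_d(X)$.
\end{definition}

The term $\tau_d$ is a homological total absolute curvature in the manner of Kuiper \cite{Kui}. It is integrated over affine sections as in the definition of Vitushkin's variations \cite{YC}.

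\begin{definition}[Persistence distance]
Let $\dP(X,Y)$ be the supremum, over all $1$-Lipschitz $f:\R^d\to\R$, of the interleaving distance between the persistence modules of $f|_X$ and $f|_Y$.
\end{definition}

We have $\dP\le\min(\dhom,\dacy)$ by Lemma~\ref{lem:dist}. Throughout, $d\ge2$, and $\Mass$ and $\Flat$ denote the mass and the flat norm.

\begin{MR}
There is a constant $C$, depending only on $d$, with the following properties. Every compact set $X\subset\R^d$ of finite Morse mass admits a normal cycle, and $\Mass(N_X)\le C\tau(X)$. For two such sets $X,Y$ and every smooth compactly supported $(d-1)$-form $\psi$,
\begin{align}
\Flat(N_X-N_Y)&\le C\,\bigl(\tau(X)+\tau(Y)\bigr)\,\dP(X,Y)^{1/2},\label{eq:mainflat}\\
|N_X(\psi)-N_Y(\psi)|&\le C\,\bigl(\tau(X)+\tau(Y)\bigr)\,\dP(X,Y)\,\|\psi\|_{C^3}.\label{eq:mainweak}
\end{align}
\end{MR}

In Section~\ref{sec:class} we show that $\tau(X)\le C\,\Mass(N_X)$ for smooth domains, and that $\tau$ is lower semicontinuous for $\dP$. The following strengthening of the continuity theorem is then immediate.

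\begin{corollary}[Rates for smooth approximations]\label{cor:smooth}
Let $X_n$ be smooth compact domains and let $X$ be compact, with $\eps_n=\dP(X_n,X)\to0$. Put $M_n=\Mass(N_{X_n})$. Then $\tau(X)\le C\liminf M_n$. Whenever $\tau(X)<\infty$, we have
\[
\Flat(N_{X_n}-N_X)\le C\,(M_n+\tau(X))\sqrt{\eps_n},
\]
and $N_{X_n}\to N_X$ weakly as soon as $M_n=o(1/\eps_n)$.
\end{corollary}

Section~\ref{sec:sharp} shows that the exponent $1/2$ and the growth condition $o(1/\eps_n)$ are optimal. It also shows that the continuity theorem is \emph{false} for polyhedra in $\R^3$. For singular sets, therefore, $\tau(X)$ cannot be replaced by $\Mass(N_X)$. We do not claim that finite Morse mass is necessary for a normal cycle to exist.

From \cite{CE,PIV,CC} we take the idea of bounding averaged Euler characteristics by an interleaving distance times a number of bars. To apply it locally, we develop a Morse theory for piecewise linear functions on sets of finite Morse mass. Its main formula has the same shape as in stratified Morse theory \cite{GM}, although no stratification is available. The critical points define measures on $\R^d\times\R^d$, which we show to be the coefficients of an integral Lagrangian cycle, the analogue of the characteristic cycle of \cite{KS}. Stability is proved by perturbing a height function by many small tents at once.

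\section{Currents and normal cycles}

We use the terminology of \cite{GMT}. As in \cite{CC}, the flat norm is $\Flat(T)=\inf\{\Mass(A)+\Mass(B):T=A+\partial B\}$; the currents $A,B$ need not be integral. We write $\langle T,\pi,p\rangle$ for the slice of $T$ by $\pi$ at $p$.

\begin{theorem}[Fu's uniqueness theorem {\cite{FuSub}, \cite[Chapter 9]{RZ}}]\label{th:fu}
Let $X\subset\R^d$ be compact. At most one compactly supported integral $(d-1)$-cycle $T$ in $\R^d\times\Sphere^{d-1}$ satisfies the following two conditions.
\begin{itemize}
\item $T\mres\sum_i n_i\,dx_i=0$, where $(x,n)$ are the coordinates.
\item For almost every $(b,t)\in\Sphere^{d-1}\times\R$, the slice $\langle T,n,-b\rangle$ gives the set $\{h_b(x)\le t\}$ the weight $\chi(X\cap\{h_b\le t\})$.
\end{itemize}
When it exists, this cycle is the normal cycle $N_X$.
\end{theorem}

\begin{lemma}[Rectifiability from slices]\label{lem:rect}
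Let $L$ be a $d$-cycle of locally finite mass in a Euclidean space. Let $\pi_i$ be finitely many linear maps onto $\R^d$ such that $\|L\|\le C\sum_i\|L\mres\pi_i^*\mathrm{vol}\|$. If almost every slice of $L$ by each $\pi_i$ is a finite integer combination of points, then $L$ is locally integral.
\end{lemma}

\begin{proof}
The restriction of $L$ to almost every ball is a normal current. For a normal $d$-current and a Lipschitz map to $\R^d$, the atoms of almost all slices lie in one countably $d$-rectifiable set \cite[Theorem 7.4 and proof of Theorem 8.1]{AK}. Hence each $L\mres\pi_i^*\mathrm{vol}$ is concentrated on such a set, and so is $\|L\|$. Being locally normal, $L$ is then rectifiable with real multiplicity. At $\|L\|$-almost every point some $\pi_i$ is injective on the tangent plane. By the area formula, the multiplicity is almost everywhere that of a slice, up to sign, so it is an integer.
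\end{proof}

We will work in $\R^d\times\R^d$, with coordinates $(x,\xi)$ and symplectic form $\omega=\sum dx_i\wedge d\xi_i$. For a symmetric matrix $Q$, put
\[
\Omega(Q)=d(\xi-Qx)_1\wedge\dots\wedge d(\xi-Qx)_d .
\]
For a subspace $E$ of codimension $k$, take positive orthonormal coordinates in which $E=\{x_1=\dots=x_k=0\}$, and put
\[
\Omega_E=(-1)^k\,dx_1\wedge\dots\wedge dx_k\wedge d\xi_{k+1}\wedge\dots\wedge d\xi_d .
\]
Given vectors $e_1,\dots,e_m$, write $e_I=\bigwedge_{j\in I}e_j$ and $e_I^\perp=\bigcap_{j\in I}e_j^\perp$. Expanding the product gives
\begin{equation}\label{eq:expand}
\Omega\Bigl(\sum_j t_j\,e_je_j^T\Bigr)=\sum_I|e_I|^2\Bigl(\prod_{j\in I}t_j\Bigr)\Omega_{e_I^\perp}.
\end{equation}
Such sums run over the sets $I$ with $e_I\ne0$, including $I=\emptyset$.

For $j\le d$, every constant $j$-form is uniquely the sum of a primitive form and a multiple of $\omega$, and the primitive $j$-forms are an irreducible representation of the symplectic group. Graphs of symmetric matrices are dense among Lagrangian subspaces. Consequently:
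\begin{itemize}
\item the space $\mathcal P$ of primitive $d$-forms is spanned by the $\Omega(Q)$, hence also by the $\Omega_E$ with $E$ rational;
\item the primitive $(d-1)$-forms are spanned by the products of $d-1$ of the forms $d(\xi-Qx)_i$, as $Q$ varies.
\end{itemize}
The next fact is familiar from the theory of null Lagrangians \cite{BCO}.

\begin{lemma}[Rank-one affine polynomials]\label{lem:minors}
Let $p$ be a polynomial on symmetric matrices that is affine along every line of direction $ee^T$. Then $p(Q)=\ell(\Omega(Q))$ for a unique linear form $\ell$ on $\mathcal P$.
\end{lemma}

\begin{proof}
These polynomials form a subrepresentation for the action $Q\mapsto g^TQg$ of $GL_d$. The highest weight vectors in the ring of all polynomials are the products of leading principal minors \cite[Section 5.7]{GW}. The degree of such a product in $Q_{11}$ is its number of factors, so only products with at most one factor occur. Thus $p$ is a linear combination of minors, including $1$. Up to sign, these are the coefficients of $\Omega(Q)$.
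\end{proof}

\section{Persistence and Euler integrals}\label{sec:pers}

Let $H^*$ be \v{C}ech cohomology over a fixed field $\K$. On compact pairs its dual is the \v{C}ech homology used in \cite{CC}. It has Mayer--Vietoris sequences for closed covers, and it turns decreasing intersections into direct limits. We refer to \cite{CSGO} for persistence modules and for the isometry theorem: the interleaving distance of two pointwise finite-dimensional modules equals the bottleneck distance of their barcodes.

Let $f$ be continuous on a compact set $Z$, and put $Z_t=Z\cap\{f\le t\}$. Define
\begin{equation}\label{eq:beta}
\beta(Z,f)=\sup_{t_0<\dots<t_m}\ \sum_{i=1}^m\dim H^*(Z_{t_i},Z_{t_{i-1}}).
\end{equation}
Define $\beta_T(Z,f)$ in the same way, with the constraint $t_m<T$. The sums increase under refinement. If $\beta(Z,f)<\infty$, the module $H^*(Z_t)$ has finitely many bars, all of the form $[a,a')$, and $\beta$ counts their finite endpoints. We then put
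\[
J_c(Z,f)=H^*(Z_c,Z_{c-\delta})\qquad(\delta>0\text{ small}),
\]
and call $c$ a \emph{critical value} if $J_c\neq0$. Thus $\beta=\sum_c\dim J_c$ and $\chi(Z_t)=\sum_{c\le t}\chi(J_c)$. The number
\[
\Phi(Z,f)=\sum_c c\,\chi(J_c(Z,f))
\]
is an Euler integral of $f$ in the sense of \cite{BG}. Each endpoint of a bar enters $\Phi$ with a sign, and the two ends of a finite bar have opposite signs. So the isometry theorem gives the following form of the averaging lemma of \cite{PIV}. If the modules of $(Z,f)$ and $(Z',f')$ are at interleaving distance at most $\delta$, then
\begin{equation}\label{eq:stab}
|\Phi(Z,f)-\Phi(Z',f')|\le\delta\,\bigl(\beta(Z,f)+\beta(Z',f')\bigr).
\end{equation}
When $Z=Z'$ one can take $\delta=\sup_Z|f-f'|$. The next two lemmas are minor variants of statements in \cite{CC}.

\begin{lemma}[Comparison of distances]\label{lem:dist}
We have $\dP\le\min(\dhom,\dacy)$.
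\end{lemma}

\begin{proof}
Let $f$ be $1$-Lipschitz. The maps and homotopies in the definition of $\dhom$ raise $f$ by at most $\eps$ and $2\eps$, so they give an $\eps$-interleaving. Now let $\Gamma\subset X\times Y$ be as in the definition of $\dacy$. By the Vietoris--Begle theorem, the modules of $f|_X$ and $f|_Y$ are those of $f(x)$ and $f(y)$ on $\Gamma$. These two functions differ by at most $\eps$.
\end{proof}

\begin{lemma}[Semicontinuity of the number of events]\label{lem:lsc}
If the modules of $(Z_n,f_n)$ converge to that of $(Z,f)$ in the interleaving distance, then $\beta_T(Z,f)\le\liminf\beta_T(Z_n,f_n)$ for every $T\le\infty$.
\end{lemma}

\begin{proof}
Suppose that the lower limit is $m<\infty$. For $s<t<T$, the map $H^*(Z_t)\to H^*(Z_s)$ has rank at most $m$. By continuity of $H^*$, we get $\dim H^*(Z_s)\le m$. The module is therefore a sum of intervals on $(-\infty,T)$, and by continuity none is a point. Any finitely many of these intervals are matched with bars of $(Z_n,f_n)$ for large $n$, with converging endpoints.
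\end{proof}

Call $Z\subset\R^d$ \emph{integrable} if $b\mapsto\beta(Z,h_b)$ is locally integrable on $\R^d$. On such a set, critical points can be found by differentiating critical values. We will repeatedly use that two Lipschitz functions have the same gradient almost everywhere on the set where they agree.

\begin{lemma}[Critical points]\label{lem:crit}
Let $Z$ be integrable. There are countably many Lipschitz functions $c_i$ on $\R^d$ such that the following holds for almost every $b$. Each critical value $c$ of $h_b|_Z$ equals some $c_i(b)$, the \emph{critical point} $x_c=\nabla c_i(b)$ is independent of the choice of $i$, and
\[
x_c\in\Conv Z,\qquad h_b(x_c)=c .
\]
Moreover $b\mapsto\Phi(Z,h_b)$ is in $W^{1,1}_{\mathrm{loc}}$, with gradient $\sum_c\chi(J_c)\,x_c$.
\end{lemma}

\begin{proof}
Cover $\{b:\beta(Z,h_b)<\infty\}$ by countably many Borel sets $B$, each with the following properties for some $\delta>0$. The critical values $c_1(b)<\dots<c_m(b)$ are constant in number, are more than $10\delta$ apart, and each oscillates by less than $\delta$ on $B$. The numbers $\chi(J_{c_i})$ are constant. Finally, $|h_b-h_{b'}|<\delta$ on $Z$ for $b,b'\in B$.

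Let $m_-$ and $m_+$ be the minimum and maximum of $h_{b'-b}$ on $Z$. Compare the barcodes of $h_{b'}$ and $h_b+(m_-+m_+)/2$. All their bars are too long to be unmatched, and the separation of the critical values gives
\[
m_-\le c_i(b')-c_i(b)\le m_+ .
\]
So $c_i$ is Lipschitz on $B$, and we extend it to $\R^d$. At almost every density point of $B$ we get $\scal{\nabla c_i}{v}\le\max_Zh_v$ for all $v$, that is, $\nabla c_i\in\Conv Z$. The $i$-th critical value is positively homogeneous in $b$, so $\scal b{\nabla c_i}=c_i$ almost everywhere on $B$.

By \eqref{eq:stab}, the difference quotient of $\Phi(Z,h_b)$ between $b$ and $b'$ is at most a constant times $\beta(Z,h_b)+\beta(Z,h_{b'})$. The difference quotients are thus locally equi-integrable, which gives the Sobolev regularity, as in \cite{Haj}. On $B$ the function agrees with $\sum_i\chi(J_{c_i})c_i$, which identifies its gradient.
\end{proof}

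\begin{remark}[Measurability]
For a compact set $K$, let $K_n$ be the union of the closed dyadic cubes of side $2^{-n}$ meeting $K$. If $K\subset K'$, the rank of $H^i(K')\to H^i(K)$ is $\sup_n\inf_{m\ge n}\operatorname{rank}(H^i(K'_n)\to H^i(K_m))$. It is therefore a Borel function of the pair. In all families considered below, it follows that $\beta$, the critical values and the graded dimensions of the $J_c$ are Borel in the parameters. Critical points are approximate gradients of critical values, so they are jointly measurable as well. We use Fubini's theorem without further comment.
\end{remark}

\section{Morse theory for piecewise linear functions}\label{sec:morse}

In this section and the next, $X$ is a compact set with
\begin{equation}\label{eq:adapted}
\tau_E(X)<\infty\quad\text{for every rational subspace }E .
\end{equation}
If $\tau(X)<\infty$, almost every rotation of $X$ has this property. A \emph{rational polyhedron} is a finite intersection of closed half-spaces with rational equations. Given $y\in\R^d$, we write $X_U=X\cap(U+y)$.

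\begin{lemma}[Generic translates]\label{lem:generic}
For almost every $y$, the following holds for all rational polyhedra $G$ and all rational affine flats $A$.
\begin{itemize}
\item[(a)] $X_G$ is integrable.
\item[(b)] If $G+\R v=G$ for some $v$ not parallel to $A$, then for almost every $b$ no critical point of $h_b$ on $X_G$ lies in $A+y$.
\end{itemize}
\end{lemma}

\begin{proof}
If $G$ is a flat, (a) follows from \eqref{eq:adapted}. If a hyperplane cuts $G$ into closed pieces $G_\pm$ meeting along $G_0$, then Mayer--Vietoris and \eqref{eq:beta} give
\[
\beta(X_{G_+},h_b)+\beta(X_{G_-},h_b)\le\beta(X_G,h_b)+\beta(X_{G_0},h_b).
\]
So (a) follows by induction on the number of inequalities needed to cut $G$ out of a flat. For (b), moving $y$ along $\R v$ does not change $X_G$. For fixed $b$, only finitely many of the resulting flats $A+y$ contain a critical point. Now apply Fubini's theorem.
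\end{proof}

From now on $y$ is generic in this sense. A function $f$ on $\R^d$ is \emph{PL} if it is affine on each cell of a locally finite complex of rational polyhedra covering $\R^d$. Its values need not be rational. Put
\[
f_{y,b}(x)=f(x-y)+h_b(x).
\]
Consider the restrictions of $f_{y,b}$ to the countably many sets $X_G$, where $G$ is a rational polyhedron contained in a cell. By Lemma~\ref{lem:crit}, their critical values are covered by countably many Lipschitz functions of $b$. So for almost every $b$, a value $c$ that is critical for several restrictions has the same critical point $x$ for all of them, and $c=f_{y,b}(x)$.

Let $U$ be a finite union of rational polyhedra. By Mayer--Vietoris, $\beta(X_U,f_{y,b})$ is finite, and the critical values on $X_U$ are among those above. We may thus index the groups by points:
\[
J_x(U,f_{y,b})=J_c(X_U,f_{y,b})\quad\text{if $x$ is the critical point of $c$},
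\]
and $J_x=0$ at all other points. These groups have Mayer--Vietoris sequences in $U$. They vanish when $x\notin U+y$, since critical points on $X_G$ lie in $G+y$. Cutting $U$ along a small rational cube around $x-y$, we obtain \emph{locality}: $J_x(U,f_{y,b})$ depends only on the germs of $U$ and $f$ at $x-y$.

The next lemma attaches normal vectors to the critical points of a section. Let $A$ be a rational flat with direction $E$, and let $D=E^\perp\cap\Q^d$. For $b\in E$, the functions $h_\zeta$ with $\zeta\in b+E^\perp$ differ by constants on $X_A$. So they have the same critical points and the same groups there, which we denote by $J_x(A,h_b)$.

\begin{lemma}[Lagrange multipliers]\label{lem:mult}
For almost every $b\in E$ and every $x\in A+y$, there is a finite graded decomposition $J_x(A,h_b)=\bigoplus_\xi J_{x,\xi}$, indexed by maps $\xi:D\to[-\infty,\infty]$, with the following properties.
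\begin{itemize}
\item[(a)] For almost every $\zeta\in b+E^\perp$, the null set being independent of $x$, and all linearly independent $v_1,\dots,v_m\in D$, the restriction
\[
J_x(A+\R_+v_1+\dots+\R_+v_m,h_\zeta)\longrightarrow J_x(A,h_b)
\]
is injective. Its image is the sum of the $J_{x,\xi}$ such that $\xi(v_i)<\scal\zeta{v_i}$ for all $i$.
\item[(b)] Either $\xi$ is finite and linear, or on each finite subset of $D$ it is a pointwise limit of linear forms whose norms tend to infinity.
\end{itemize}
\end{lemma}

\begin{proof}
Write $J=J_x(A,h_b)$. By Lemma~\ref{lem:generic}(b), $J_x(G,h_\zeta)=0$ whenever $G$ is invariant under some $\R v_i$. Applying Mayer--Vietoris in each direction $v_i$ in turn, we see that restriction is an isomorphism
\begin{equation}\label{eq:orthants}
\bigoplus_{\text{signs}}J_x(A\pm\R_+v_1\pm\dots\pm\R_+v_m,h_\zeta)\xrightarrow{\ \sim\ }J .
\end{equation}
This proves injectivity, and settles the case $J=0$. Let $x$ be one of the finitely many points with $J\ne0$.

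The image of $J_x(A+\R_+v,h_\zeta)$ in $J$ depends only on $v$ and $s=\scal\zeta v$. Call it $W(v,s)$. By \eqref{eq:orthants}, $J=W(v,s)\oplus W(-v,-s)$ for almost every $s$. Let $\Pi(v,s)$ be the projector onto the first summand along the second. When $s$ increases, $h_\zeta-h_\zeta(x)$ increases on the half-flat $A+y+\R_+v$ and is unchanged on its boundary. The resulting inclusions of sublevel pairs show that $W(v,s)$ increases with $s$. Likewise $W(-v,-s)$ decreases. Hence
\[
\Pi(v,s)\,\Pi(v,s')=\Pi(v,\min(s,s')).
\]
So there is a decomposition $J=\bigoplus_{t\in[-\infty,\infty]}J^v_t$ in which $\Pi(v,s)$ is the projector onto $\bigoplus_{t<s}J^v_t$, for almost every $s$.

For independent $v_1,\dots,v_m$, the projector $\Pi(v_i,\scal\zeta{v_i})$ retains exactly the summands of \eqref{eq:orthants} whose $i$-th sign is $+$. These projectors therefore commute, and the image in (a) is the intersection of their images. Proportional vectors give the same decomposition, with rescaled indices. So the decompositions $(J^v_t)_t$ have a common refinement $J=\bigoplus J_{x,\xi}$, where $J_{x,\xi}=\bigcap_{v\ne0}J^v_{\xi(v)}$ and $\xi(0)=0$. This proves (a).

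Let $J_{x,\xi}\neq0$. We have $\xi(qv)=q\xi(v)$ for nonzero rational $q$. For independent $v,v'$, the restriction from $A+\R_+v+\R_+v'$ to $A$ factors through $A+\R_+(v+v')$. So $\xi(v)<s$ and $\xi(v')<s'$ imply $\xi(v+v')\le s+s'$. As $\xi$ is odd, it follows that $\xi(v+v')=\xi(v)+\xi(v')$ whenever the right side is defined. Thus $D_0=\{|\xi|<\infty\}$ is a subspace, on which $\xi$ agrees with a linear form $\xi_0$ on $D$.

Suppose $D_0\ne D$, and take a finite symmetric subset of $D$ not contained in $D_0$. No nontrivial nonnegative rational combination of its vectors with $\xi=+\infty$ lies in $D_0$. By separation in $D/D_0$, some linear form $\theta$ vanishes on $D_0$ and is positive on those vectors. The forms $\xi_0+R\theta$, with $R\to\infty$, prove (b).
\end{proof}

We identify a finite multiplier $\xi$ with the vector of $b+E^\perp$ that represents it on $D$. The pairs $(x,\xi)$ depend only on $b$ and on the flat $A+y$. They depend measurably on these, since (a) gives their distribution functions. Taking $A=E$, and summing over finite multipliers only, define
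\begin{equation}\label{eq:nu}
\nu_E=\int_{E^\perp}\int_E\ \sum_{x,\xi}\chi(J_{x,\xi})\,\delta_{(x,\xi)}\ db\,dy .
\end{equation}
Define $\bar\nu_E$ in the same way with $\dim$ in place of $\chi$. These are Radon measures on $\Conv X\times\R^d$. Indeed, if $\xi_E$ is the projection of $\xi$ on $E$, then for Borel $B\subset E$,
\begin{equation}\label{eq:numass}
\bar\nu_E\{\xi_E\in B\}\le\int_{E^\perp}\int_B\beta(X\cap(E+y),h_b)\,db\,dy .
\end{equation}
For the ball of radius $R$, the right side is $R^{\dim E}\tau_E(X)$. Multiplying $b$ by $t>0$ multiplies the multipliers by $t$. So $\nu_E$ is homogeneous of degree $\dim E$ in $\xi$, and $\bar\nu_{\{0\}}$ is carried by $\{\xi=0\}$.

We now compute the groups $J_x$ of a PL function $f$. Let $F$ be a cell, with direction $E_F$ and codimension $k$. Let $\partial f(F)$ be the convex hull of the gradients of $f$ on the top-dimensional cells containing $F$. It lies in a translate of $E_F^\perp$. For $\eta$ in this translate, consider the open cone
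\[
O_\eta=\{v\in E_F^\perp:\ f'(F;v)>\scal\eta v\},
\]
where $f'(F;v)$ is the directional derivative at a relative interior point of $F$. With the convention $\tilde H_{-1}(\emptyset)=\K$, put
\[
\iota_F(\eta)=\sum_i(-1)^{k-1-i}\dim\tilde H_i(O_\eta),\qquad
\bar\iota_F(\eta)=\sum_i\dim\tilde H_i(O_\eta).
\]
These are bounded functions of $\eta$. We need three cases.
\begin{itemize}
\item If $\eta\notin\partial f(F)$, then $f'(F;\cdot)-h_\eta$ increases at a positive rate in some fixed direction. So $O_\eta$ is an open epigraph, and $\bar\iota_F(\eta)=0$.
\item If $f'(F;\cdot)$ is convex and $\eta$ is interior to $\partial f(F)$ in the translate, then $O_\eta=E_F^\perp\setminus\{0\}$ and $\iota_F=\bar\iota_F=1$.
\item Suppose that, up to a linear term, $f'(F;v)=\sum_{j\le k}\kappa_j\max(0,\scal{e_j}v)$, where $(e_j)$ is a basis of $E_F^\perp$. Then $\partial f(F)$ is a parallelotope. In its interior $O_\eta\simeq\Sphere^{p-1}$, where $p$ is the number of positive $\kappa_j$. Hence
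\begin{equation}\label{eq:ridge}
\int\iota_F\,d\eta=|e_1\wedge\dots\wedge e_k|\prod_j\kappa_j,\qquad \int\bar\iota_F\,d\eta=\Bigl|\int\iota_F\,d\eta\Bigr| .
\end{equation}
\end{itemize}
Let $\lambda^f_{y,b}=\sum_x\chi(J_x(\R^d,f_{y,b}))\,\delta_x$, and define $\bar\lambda^f_{y,b}$ likewise with $\dim$. Thus $\Phi(X,f_{y,b})=\lambda^f_{y,b}(f_{y,b})$, and $\beta(X,f_{y,b})$ is the total mass of $\bar\lambda^f_{y,b}$.

\begin{proposition}[Translative formula for critical points]\label{prop:kin}
Let $f$ be PL, and let $w$ be a bounded Borel function vanishing for large $(y,b)$. Then
\begin{multline}\label{eq:kin}
\iiint w(x,y,b)\,d\lambda^f_{y,b}(x)\,dy\,db\\
=\sum_F\int\int_F\int_{\partial f(F)}w(x,x-z,\xi-\eta)\,\iota_F(\eta)\,d\eta\,dz\,d\nu_{E_F}(x,\xi).
\end{multline}
Here $dz$ and $d\eta$ are Hausdorff measures of dimensions $\dim F$ and $d-\dim F$. For $w\ge0$, the formula holds with $\le$ when $\lambda,\iota,\nu$ are replaced by $\bar\lambda,\bar\iota,\bar\nu$.
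\end{proposition}

\begin{proof}
Let $x-y$ lie in the relative interior of $F$, and let $A$ be the affine hull of $F$. By locality we may assume that $f$ is affine on the sets $A+\sigma$, where $\sigma$ runs over a complete rational simplicial fan in $E_F^\perp$. With signed restrictions as differentials, the sequence of sheaves
\[
0\to\K_{\R^d}\to\bigoplus_{\dim\sigma=k}\K_{A+\sigma}\to\bigoplus_{\dim\sigma=k-1}\K_{A+\sigma}\to\dots\to\K_A\to0
\]
is exact, since its stalks compute the local homology of Euclidean space. Translate it by $y$, restrict it to $X\cap\{c-\delta<f_{y,b}\le c\}$ with $c=f_{y,b}(x)$, and take compactly supported cohomology. We obtain a spectral sequence converging to $J_x(\R^d,f_{y,b})$, with first page $\bigoplus_\sigma J_x(A+\sigma,f_{y,b})$.

Apply Lemma~\ref{lem:mult} to the linear form that $f_{y,b}$ induces on $E_F$. For almost every $b$, it identifies the first page with $\bigoplus_\xi J_{x,\xi}\otimes\tilde C_{k-1-*}(\Sigma_\xi)$. Here $\tilde C$ is the augmented chain complex, and $\Sigma_\xi$ is the simplicial complex of those cones whose rays $v$ all satisfy
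\[
\xi(v)<f'(F;v)+\scal bv .
\]
For almost every $b$, equality holds on no ray. If $\xi$ is finite, $O_{\xi-b}$ deformation retracts onto $\Sigma_\xi$. Otherwise, by Lemma~\ref{lem:mult}(b), $\Sigma_\xi$ is also the complex of linear forms of arbitrarily large norm, so it is acyclic. Summing over finite multipliers, we get
\begin{align*}
\chi\bigl(J_x(\R^d,f_{y,b})\bigr)&=\sum_\xi\chi(J_{x,\xi})\,\iota_F(\xi-b),\\
\dim J_x(\R^d,f_{y,b})&\le\sum_\xi\dim(J_{x,\xi})\,\bar\iota_F(\xi-b).
\end{align*}
Now split $y$ and $b$ along $E_F\oplus E_F^\perp$. The pairs $(x,\xi)$ depend only on the normal part of $y$ and the tangential part of $b$. Integration in these two variables produces $\nu_{E_F}$ or $\bar\nu_{E_F}$. The other two variables are replaced, by translation, with $z=x-y$ and $\eta=\xi-b$.
\end{proof}

\begin{lemma}[Variation of the Euler integral]\label{lem:var}
If $f$ and $\phi$ are PL, then for almost every $(y,b)$,
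\[
\Phi(X,(f+\phi)_{y,b})-\Phi(X,f_{y,b})=\int_0^1\lambda_{y,b}^{f+s\phi}\bigl(\phi(\cdot-y)\bigr)\,ds .
\]
\end{lemma}

\begin{proof}
Take a complex on whose cells both functions are affine. Both sides obey inclusion--exclusion, so we may replace $X$ by $X_G$ for a single cell $G$. Adding a constant $c$ to a function adds $c\chi(X_G)$ to $\Phi$, and $\chi(X_G)$ is the total weight of the critical points. For the linear part of $\phi$, the identity is the last assertion of Lemma~\ref{lem:crit}, integrated along segments.
\end{proof}

\section{Existence of normal cycles}

We want a current $L$ with $L\mres\Omega_E=\nu_E$. The main point is that the $\nu_E$ satisfy every linear relation satisfied by the $\Omega_E$. We prove this by approximating one polynomial by PL functions in different ways.

Let $e_1,\dots,e_m$ be pairwise nonparallel nonzero integer vectors, and let $g=(g_1,\dots,g_m)$ be polynomials in one variable. Put
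\begin{equation}\label{eq:mu}
f_g(x)=\sum_jg_j(\scal{e_j}x),\qquad
\mu_g=\sum_I|e_I|^2\Bigl(\prod_{j\in I}g_j''(\scal{e_j}x)\Bigr)\,\nu_{e_I^\perp}.
\end{equation}
Every polynomial has the form $f_g$, since powers of rational linear forms span all polynomials. Adding vectors $e_j$ with $g_j=0$ changes neither $f_g$ nor $\mu_g$.

\begin{lemma}[First variation at a polynomial]\label{lem:first}
For every polynomial $f$, the function $b\mapsto\beta(X,f+h_b)$ is locally integrable. Let $u\in C_c^\infty(\R^d)$ and $\mathcal G(f)=\int u(b)\,\Phi(X,f+h_b)\,db$. For every polynomial $\phi$,
\begin{equation}\label{eq:first}
\frac d{dt}\Big|_{t=0}\mathcal G(f_g+t\phi)=\int\phi(x)\,u(\xi-\nabla f_g(x))\,d\mu_g(x,\xi).
\end{equation}
In particular $\mu_g$ depends only on $f_g$.
\end{lemma}

\begin{proof}
We may assume that $\phi=f_\gamma$, with the same vectors $e_j$. Choose rationals $\theta_j$ such that the hyperplanes $\{\scal{e_j}z\in\theta_j+\Z\}$ meet transversally. It suffices that $\sum n_j\theta_j\notin\Z$ for each of the finitely many primitive integer relations $\sum n_je_j=0$ of minimal support. Let $f_g^n$ be the PL function obtained by replacing each $g_j$ with its linear interpolant at the nodes $(\theta_j+\Z)/n$. It depends linearly on $g$. Let $\mathbb E$ denote the mean over $y\in[0,1/n]^d$.

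Apply Proposition~\ref{prop:kin} to $f_g^n$, with $y$ restricted to this cube. For fixed $x$, the variable $z$ runs over a period cube of the arrangement, with a corner at $x$. In this cube, the cells lying on exactly the hyperplanes with indices in $I$ have total volume $n^{|I|-d}|e_I|$, by the coarea formula. On these cells \eqref{eq:ridge} applies, with
\[
\kappa_j=n^{-1}g_j''(\scal{e_j}x)+O(n^{-2}),
\]
and $\eta=\nabla f_g(x)+O(1/n)$ on $\partial f^n_g(F)$. The errors are uniform for $x\in\Conv X$. It follows that
\begin{equation}\label{eq:count}
\sup_n\ \mathbb E\int_{|b|\le R}\beta\bigl(X,(f^n_g)_{y,b}\bigr)\,db<\infty\qquad\text{for every }R,
\end{equation}
and that
\[
\mathbb E\int u(b)\,\lambda_{y,b}^{f_g^n}\bigl(f_\gamma^n(\cdot-y)\bigr)\,db\longrightarrow\int\phi\;u(\xi-\nabla f_g)\,d\mu_g .
\]
Both statements hold uniformly when $g$ is replaced by $g+s\gamma$ with $|s|\le1$.

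On $X$, we have $f_g^n(\cdot-y)=f_g+O(1/n)$. So \eqref{eq:count}, Lemma~\ref{lem:lsc} and Fatou's lemma give the integrability. Then \eqref{eq:stab} gives $\mathbb E\int u\,\Phi(X,(f^n_g)_{y,b})\,db\to\mathcal G(f_g)$. Passing to the limit in Lemma~\ref{lem:var}, we find for $|t|\le1$
\[
\mathcal G(f_g+t\phi)-\mathcal G(f_g)=\int_0^t\int\phi\;u(\xi-\nabla f_{g+s\gamma})\,d\mu_{g+s\gamma}\,ds .
\]
The inner integral is smooth in $s$, and \eqref{eq:first} follows. Finally, the functions $\phi(x)u(\xi-\nabla f_g(x))$ determine a Radon measure on $\Conv X\times\R^d$.
\end{proof}

\begin{proposition}[The Lagrangian cycle]\label{prop:L}
There is a locally integral $d$-cycle $L=L_X$ in $\R^d\times\R^d$ with $L\mres\omega=0$ and $L\mres\Omega_E=\nu_E$ for every rational $E$.
\end{proposition}

\begin{proof}
\emph{Construction.} Write $\mu_f$ for the measure attached to a polynomial $f$, and $\mu_Q$ for that of $\frac12\scal{Qx}x$. If $Q=\sum t_je_je_j^T$, then
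\[
\mu_Q=\sum_I|e_I|^2\Bigl(\prod_{j\in I}t_j\Bigr)\nu_{e_I^\perp}.
\]
We can choose the $e_j$ so that the $e_je_j^T$ span the symmetric matrices, and so that they include any given rational directions. Hence $\mu_Q$ is polynomial in $Q$, and affine in every direction $ee^T$ with $e$ rational. By density this holds for all $e$. Apply Lemma~\ref{lem:minors} to $\mu_Q(w)$ for each test function $w$. We obtain a unique current $L$ of locally finite mass with $L\mres\omega=0$ and $L\mres\Omega(Q)=\mu_Q$. Comparing coefficients with \eqref{eq:expand} gives $L\mres\Omega_E=\nu_E$. Using \eqref{eq:expand} at each point, we also get
\[
\mu_f=L\mres\pi_f^*\,db,\qquad\text{where }\pi_f(x,\xi)=\xi-\nabla f(x),\quad db=db_1\wedge\dots\wedge db_d.
\]
Thus the derivative of $\mathcal G$ at $f$ in the direction $\phi$ is $L(\phi\,\pi_f^*(u\,db))$. In particular $\mathcal G$ is smooth on finite-dimensional spaces of polynomials.

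\emph{The boundary vanishes.} Let $\vartheta_j$ be the contraction of $d\xi_1\wedge\dots\wedge d\xi_d$ with $\partial/\partial\xi_j$, and let $R_j(w)=\partial L(w\,\vartheta_j)$. Cartan's formula gives, with $u=u(\xi)$,
\[
\frac d{dt}\Big|_{t=0}\pi_{t\phi}^*(u\,db)=-d\Bigl(u\sum_j\partial_j\phi\;\vartheta_j\Bigr).
\]
Since $\mathcal G(f+t)=\mathcal G(f)+t\chi(X)\int u$, the number $L(\pi_f^*(u\,db))$ does not depend on $f$. Therefore
\begin{equation}\label{eq:degree}
\sum_jR_j(u\,\partial_j\phi)=0\qquad\text{for every polynomial }\phi.
\end{equation}
Equality of the mixed derivatives of $\mathcal G(sx_i+t\phi)$ at the origin gives
\[
L\Bigl(x_i\,d\bigl(u\sum_j\partial_j\phi\,\vartheta_j\bigr)\Bigr)=L\bigl(\phi\,d(u\,\vartheta_i)\bigr).
\]
By the Leibniz rule, this reads
\[
\sum_jR_j(x_iu\,\partial_j\phi)-R_i(u\phi)=\sum_jL\bigl(u\,\partial_j\phi\,(dx_i\wedge\vartheta_j-dx_j\wedge\vartheta_i)\bigr).
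\]
The right side vanishes, because $dx_i\wedge\vartheta_j-dx_j\wedge\vartheta_i$ is a multiple of $\omega$. On the other hand, \eqref{eq:degree} applied to $x_i\phi$ gives $\sum_jR_j(x_iu\,\partial_j\phi)+R_i(u\phi)=0$. Hence $R_i(u\phi)=0$ for all $u$ and $\phi$, and $R_i=0$.

Repeat this argument at the polynomial $\frac12\scal{Qx}x$, in the symplectic coordinates $(x,\xi-Qx)$. It shows that $\partial L$ annihilates every product of $d-1$ of the forms $d(\xi-Qx)_i$, hence all primitive forms. It also annihilates multiples of $\omega$, as $\omega$ is closed. So $\partial L=0$.

\emph{Integrality.} Up to sign, $\Omega_E$ is the pullback of the volume form by $\pi_E(x,\xi)=(x_{E^\perp},\xi_E)$. By uniqueness of disintegration, the slices of $L$ by $\pi_E$ are, up to sign, the finite integer sums in \eqref{eq:nu}. Finitely many rational $\Omega_E$ span $\mathcal P$, so Lemma~\ref{lem:rect} applies.
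\end{proof}

\begin{theorem}[Existence of normal cycles]\label{th:exist}
Every compact set $X$ with $\tau(X)<\infty$ admits a normal cycle, and $\Mass(N_X)\le C\tau(X)$.
\end{theorem}

\begin{proof}
Fix a finite set $\mathcal E$ of rational subspaces, depending only on $d$, whose forms $\Omega_E$ span $\mathcal P$. By Markov's inequality, we can rotate $X$ so that \eqref{eq:adapted} holds and $\tau_E(X)\le C\tau(X)$ for all nonzero $E\in\mathcal E$. Recall that $\bar\nu_{\{0\}}$ is carried by $\{\xi=0\}$. So \eqref{eq:numass} gives
\begin{equation}\label{eq:good}
\bar\nu_E\{0<|\xi|\le5\}\le C\tau(X)\qquad(E\in\mathcal E).
\end{equation}

By homogeneity of the $\nu_E$, the cycle $L$ is invariant under the flow of $Z=\sum\xi_i\,\partial/\partial\xi_i$. Hence $L\wedge Z$ is a $(d+1)$-cycle of locally finite mass. It is carried by an $\mathcal H^{d+1}$-null set, so it vanishes. It follows that on $\{\xi\ne0\}$, in polar coordinates, $L$ is the product of $(0,\infty)$ with a compactly supported integral cycle $T$ of $\R^d\times\Sphere^{d-1}$. By \eqref{eq:good}, $\Mass(T)\le C\tau(X)$. The tangent planes of $L$ are Lagrangian and contain $Z$, so $T\mres\sum\xi_i\,dx_i=0$.

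Now take $E=\R^d$ in \eqref{eq:nu}. The slice of $L$ at $\xi=b$ is $\sum_c\chi(J_c(X,h_b))\,\delta_{(x_c,b)}$, and $h_b(x_c)=c$. It therefore gives $\{h_b\le t\}$ the weight $\chi(X\cap\{h_b\le t\})$. So the image of $T$ by $(x,\xi)\mapsto(x,-\xi)$, suitably oriented, satisfies the conditions of Theorem~\ref{th:fu}.
\end{proof}

We record how $N_X$ is read from $L_X$. Fix a smooth function $\varrho$ of integral one supported in $[1/2,2]$, and let $\mathsf n(x,\xi)=(x,-\xi/|\xi|)$. With a sign depending only on $d$,
\begin{equation}\label{eq:NL}
N_X(\psi)=\pm L_X\bigl(\varrho(|\xi|)\,d|\xi|\wedge\mathsf n^*\psi\bigr).
\end{equation}

\section{Stability of normal cycles}

Let $X,Y$ have finite Morse mass. Put $\eps=\dP(X,Y)$ and $\tau=\tau(X)+\tau(Y)$. We first show that tents detect all the coefficients of $L_X$, averaged at a scale $r$.

Let $u_0,\dots,u_d$ be rational vectors that span $\R^d$ and have sum zero. Put $\ell_i=1+h_{u_i}$, and let $S$ be the simplex $\{\min_i\ell_i\ge0\}$. A \emph{tent} is a function $\phi=a\max(0,\min_i\ell_i)$ with $a>0$. For rational $r>0$, put $\phi_r=r^2\phi(\cdot/r)$ and
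\[
\Delta_X(y,b)=\Phi(X,h_b)-\Phi\bigl(X,h_b-\phi_r(\cdot-y)\bigr).
\]
If $K$ is a measure on $\R^d\times\R^d$, we write $K_r$ for its image by the dilation of ratio $r$.

\begin{lemma}[Tents as convolution kernels]\label{lem:kernel}
To each tent corresponds a compactly supported $\mathcal P$-valued measure $K$ on $\R^d\times\R^d$ such that, for every $X$ satisfying \eqref{eq:adapted} and every test function $w$,
\[
\iint w\,\Delta_X\,dy\,db=r^{d+2}\,L_X(K_r*w).
\]
The integrals $\bar K\in\mathcal P$ of these measures span $\mathcal P$.
\end{lemma}

\begin{proof}
The cells meeting the interior of $S$ are
\[
F_I=S\cap\{\ell_i=\min\nolimits_j\ell_j\text{ for all }i\in I\},\qquad I=\{i_0,\dots,i_k\}.
\]
The cell $F_I$ has codimension $k$. Its direction $E_I$ is orthogonal to the $k$-vector $v_I=\bigwedge_{j=1}^k(u_{i_j}-u_{i_0})$. The function $-s\phi$ is convex on $S$, and $\partial(-s\phi)(F_I)=-sa\,U_I$, where $U_I=\Conv\{u_i:i\in I\}$. On all other cells $\phi$ vanishes. Lemma~\ref{lem:var} and Proposition~\ref{prop:kin} therefore give the formula, with
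\[
K=\sum_I\Omega_{E_I}\int_0^1\bigl(\phi\,\mathcal H^{d-k}|_{F_I}\bigr)\otimes\bigl(\mathcal H^k|_{-saU_I}\bigr)\,ds .
\]
We have $\mathcal H^k(U_I)=|v_I|/k!$. The coarea formula, in the barycentric coordinates $\ell_i/(d+1)$, shows that $\int_{F_I}\phi$ equals $a\Vol(S)|v_I|$ times a positive constant depending only on $d$ and $k$. Hence
\[
\bar K=\Vol(S)\sum_{k=0}^dc_{d,k}\,a^{k+1}\sum_{|I|=k+1}|v_I|^2\,\Omega_{E_I},\qquad c_{d,k}>0 .
\]
Varying $a$, we see that each inner sum lies in the span of the $\bar K$. Let $E$ have codimension $k$. Let $u_0,\dots,u_k$ tend to the vertices of a $k$-simplex of $E^\perp$ with barycenter $0$, and let the other $u_i$ tend to $0$. The $k$-th inner sum then tends to a positive multiple of $\Omega_E$. The span is closed, so it contains every $\Omega_E$.
\end{proof}

Fix finitely many tents, depending only on $d$, whose integrals $\bar K^i$ form a basis of $\mathcal P$. Add the directions of all their cells to $\mathcal E$. After a common rotation, $X$ and $Y$ both satisfy \eqref{eq:adapted} and \eqref{eq:good}. In the rest of this section, constants depend only on $d$.

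\begin{lemma}[Many tents at once]\label{lem:many}
There is $r_*>0$ such that, for each of these tents and each rational $r\le r_*$,
\[
\int_{\R^d}\int_{1/4\le|b|\le4}|\Delta_X-\Delta_Y|\,db\,dy\le C\,\eps\,\tau\,r^d .
\]
\end{lemma}

\begin{proof}
Choose $r_*$ so that $\phi_r$ is $\frac18$-Lipschitz. Let $n_X(y,b)=\bar\lambda_{y,b}^{-\phi_r}(y+rS)$ count the critical points on $X$ in the support of the tent. In Proposition~\ref{prop:kin}, a cell of $rS$ of codimension $k$ has volume at most $Cr^{d-k}$, and $\int\bar\iota_F\,d\eta\le Cr^k$. Only multipliers with $1/8\le|\xi|\le5$ contribute. So \eqref{eq:good} gives
\begin{equation}\label{eq:nX}
\int_{\R^d}\int_{1/4\le|b|\le4}n_X\,db\,dy\le Cr^d\,\tau(X),
\end{equation}
and likewise for $Y$.

Fix an integer $m$ larger than the diameter of $S$, and let $\Lambda=rm\Z^d$. For a finite set $\Sigma\subset\Lambda$, let $f=-\sum_{p\in\Sigma}\phi_r(\cdot-p)$. The summands have disjoint supports. By locality, for almost every $(y,b)$ and all $\Sigma$,
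\begin{align*}
\Phi(X,h_b)-\Phi(X,f_{y,b})&=\sum_{p\in\Sigma}\Delta_X(y+p,b),\\
\beta(X,f_{y,b})&\le\beta(X,h_b)+\sum_{p\in\Lambda}n_X(y+p,b),
\end{align*}
and likewise for $Y$. For $|b|\le4$, the functions $h_b$ and $f_{y,b}$ are $5$-Lipschitz. So \eqref{eq:stab} compares their Euler integrals on $X$ and $Y$, with $\delta=5\eps$. Take for $\Sigma$ the set of $p$ where $(\Delta_X-\Delta_Y)(y+p,b)$ is positive, and then the set where it is negative. This gives
\[
\sum_{p\in\Lambda}|\Delta_X-\Delta_Y|(y+p,b)\le C\eps\Bigl(\beta(X,h_b)+\beta(Y,h_b)+\sum_{p\in\Lambda}(n_X+n_Y)(y+p,b)\Bigr).
\]
Integrate over $1/4\le|b|\le4$ and $y\in[0,rm]^d$, and use \eqref{eq:nX}.
\end{proof}

\begin{proposition}[Estimate at one scale]\label{prop:scale}
For $0<r\le1$, put $\|\psi\|_{(r)}=\max_{0\le m\le3}r^m\|\nabla^m\psi\|_\infty$. Then
\[
|N_X(\psi)-N_Y(\psi)|\le C\,\eps\,\tau\,r^{-2}\,\|\psi\|_{(r)} .
\]
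\end{proposition}

\begin{proof}
We may take $r$ rational. Let $L=L_X-L_Y$. By \eqref{eq:NL} and $L\mres\omega=0$, it suffices to prove the same bound for $L(\alpha)$, where $\alpha$ is a $\mathcal P$-valued test form supported in $\{1/2\le|\xi|\le2\}$.

For $\gamma=\sum w_i\bar K^i$, put $\mathcal T_s\gamma=\sum K^i_s*w_i$. This is convolution with a dilate of a compactly supported matrix-valued measure whose integral is the identity. So $\mathcal T_s$ commutes with derivatives, and
\begin{equation}\label{eq:approx}
\|\gamma-\mathcal T_s\gamma\|_\infty\le C_0\min\bigl(\|\gamma\|_\infty,\ s\|\nabla\gamma\|_\infty\bigr).
\end{equation}
If $\gamma$ is supported in $\{1/4\le|\xi|\le4\}$ and $s\le r_*$ is rational, Lemmas~\ref{lem:kernel} and~\ref{lem:many} give
\begin{equation}\label{eq:Ts}
|L(\mathcal T_s\gamma)|\le C\eps\tau s^{-2}\|\gamma\|_\infty .
\end{equation}
Fix a small rational $\delta\le\min(r_*,1/(2C_0))$, depending only on $d$. Put $s_j=\delta^{j+1}r$, $\alpha_0=\alpha$ and $\alpha_{j+1}=\alpha_j-\mathcal T_{s_j}\alpha_j$. For $\delta$ small, all $\alpha_j$ are supported in $\{1/4\le|\xi|\le4\}$. Use the second bound in \eqref{eq:approx} for the last three steps, and the first bound for the others. This gives
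\[
\|\alpha_j\|_\infty\le C\,(C_0\delta^3)^j\,\|\alpha\|_{(r)} .
\]
In particular $L(\alpha_j)\to0$, so $L(\alpha)=\sum_jL(\mathcal T_{s_j}\alpha_j)$. By \eqref{eq:Ts},
\[
|L(\alpha)|\le C\eps\tau r^{-2}\|\alpha\|_{(r)}\sum_j(C_0\delta)^j ,
\]
and the series converges.
\end{proof}

The next theorem completes the proof of the Main Result.

\begin{theorem}[Stability of normal cycles]
Inequalities \eqref{eq:mainflat} and \eqref{eq:mainweak} hold.
\end{theorem}

\begin{proof}
Inequality \eqref{eq:mainweak} is Proposition~\ref{prop:scale} with $r=1$. Let $T=N_X-N_Y$. Since $\Mass(T)\le C\tau$, and $T=0$ when $\eps=0$, we may assume $0<\eps<1$.

Let $\rho_r$ be a standard mollifier of radius $r$ on $\R^{2d}$, and let $T_r=T*\rho_r$. We have $\|\rho_r*\psi\|_{(r)}\le C\|\psi\|_\infty$. So Proposition~\ref{prop:scale} gives $\Mass(T_r)\le C\eps\tau r^{-2}$ for $r\le1$. By the homotopy formula, $\Flat(S-S*\rho_r)\le r\,\Mass(S)$ for every compactly supported cycle $S$. The identity
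\[
T_r-T_{2r}=(T_r-T_r*\rho_{2r})-(T_{2r}-T_{2r}*\rho_r)
\]
then gives $\Flat(T_r-T_{2r})\le C\eps\tau/r$ for $r\le1/2$. Choose $m\ge0$ with $\sqrt\eps\le2^{-m}<2\sqrt\eps$. Then
\begin{align*}
\Flat(T)&\le\Flat(T-T_{2^{-m}})+\sum_{j=1}^m\Flat(T_{2^{-j}}-T_{2^{1-j}})+\Mass(T_1)\\
&\le C\tau\bigl(2^{-m}+2^m\eps+\eps\bigr)\le C\tau\sqrt\eps .\qedhere
\end{align*}
\end{proof}

\section{Sets of finite Morse mass}\label{sec:class}

We now prove the two facts used in Corollary~\ref{cor:smooth}.

\begin{proposition}[Smooth domains]
For a smooth compact domain $X$, we have $C^{-1}\Mass(N_X)\le\tau(X)\le C\,\Mass(N_X)$.
\end{proposition}

\begin{proof}
The first inequality is Theorem~\ref{th:exist}. Let $\dim E=j\ge1$. For almost every $(y,b)$, the section $X\cap(E+y)$ is a smooth domain of $E+y$, and $h_b$ is a Morse function on its boundary. By Morse theory, $\beta$ is then at most the number of preimages of $(y,b)$ under
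\[
\Nor(X)\times(0,\infty)\ni(x,n,t)\longmapsto(x_{E^\perp},-t\,n_E),
\]
where $\Nor(X)$ is the outer unit normal bundle. The Jacobian of this map is at most $t^{j-1}|n_E|$, and $|b|\le1$ means $t\le1/|n_E|$. The area formula gives
\[
\tau_E(X)\le\frac1j\int_{\Nor(X)}|n_E|^{1-j}\,d\mathcal H^{d-1}.
\]
The mean of $|n_E|^{1-j}$ over $E$ does not depend on $n$. It is finite, since $|n_E|\le s$ has probability $O(s^j)$.
\end{proof}

\begin{proposition}[Lower semicontinuity of the Morse mass]\label{prop:lsc}
If $X_n$ and $X$ are compact and $\dP(X_n,X)\to0$, then $\tau(X)\le\liminf\tau(X_n)$.
\end{proposition}

\begin{proof}
We may assume that $\tau(X_n)$ is bounded and convergent. Testing $\dP$ with $-|x|$, we may also assume that all the sets lie in a centered ball of radius $R$. Constants in this proof may depend on $R$ and on $\sup\tau(X_n)$. It suffices to treat each $\tau_j$. For $j=d$, apply Lemma~\ref{lem:lsc} and Fatou's lemma.

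Let $k=d-j\ge1$ and $E=\{x_1=\dots=x_k=0\}$. For $y\in E^\perp$, $b'$ in the unit ball of $E$, and $\theta\in[-\frac12,\frac12]^k$, put
\[
g_K(x)=h_{b'}(x)+K\sum_{i\le k}\bigl(|x_i-y_i|+\theta_i(x_i-y_i)\bigr).
\]
As $K\to\infty$, the sublevel sets of $g_K$ on $X$ decrease to those of $h_{b'}$ on $X\cap(E+y)$. Continuity of $H^*$ and Lemma~\ref{lem:lsc} give
\begin{equation}\label{eq:twolim}
\beta(X\cap(E+y),h_{b'})\le\liminf_{K\to\infty}\ \liminf_{n\to\infty}\ \beta_{R+1}(X_n,g_K).
\end{equation}
Apply one random rotation to all the sets. Almost surely, every $X_n$ then satisfies \eqref{eq:adapted}. Up to a constant, $g_K=f_{y,b}$ with $f=K\sum_{i\le k}|x_i|$ and $b=b'+K\theta$. This $f$ is convex, and its cells have directions $E_I=\{x_i=0,\ i\in I\}$ for $I\subset\{1,\dots,k\}$. A critical point with value below $R+1$ satisfies $|x_i-y_i|\le C/K$ for $i\le k$. We use Proposition~\ref{prop:kin}, letting the irrelevant component of $y$ in $E$ range over a unit cube. With the measures of $X_n$, it gives
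\[
\iiint\beta_{R+1}(X_n,g_K)\,dy\,db'\,d\theta\le\sum_I\Bigl(\frac C{K^2}\Bigr)^{k-|I|}\bar\nu_{E_I}(B_I),
\]
where $B_I=\{|\xi_E|\le1,\ |\xi_i|\le2K\text{ for }i\le k,\ i\notin I\}$. Indeed, $z$ contributes $(C/K)^{k-|I|}$, $\eta$ contributes at most $K^{|I|}$, and the change from $b$ to $\theta$ contributes $K^{-k}$.

By \eqref{eq:numass}, the term with $|I|=k$ is at most $\tau_E(X_n)$. For the other terms, the mean over rotations of the integral in $y$ in \eqref{eq:numass} does not depend on $b\ne0$. So the mean of $\bar\nu_{E_I}(B_I)$ is at most $CK^{k-|I|}$. The mean of the whole sum is thus at most $\tau_j(X_n)+C/K$. Fatou's lemma in \eqref{eq:twolim} gives $\tau_j(X)\le\liminf\tau_j(X_n)$.
\end{proof}

\begin{remark}[Definable and WDC sets]
By these two propositions, all the limit sets of \cite{CC} have finite Morse mass. By the approximation theorem proved there, this includes WDC sets. For a compact set $X$ definable in an o-minimal structure, no approximation is needed. By definable triviality \cite[Chapter 9]{vdD}, each $h_b$ on each affine section of $X$ is a locally trivial fibration outside a uniformly bounded number of levels, and the pairs of sublevel sets have finitely many topological types. So the sums in \eqref{eq:beta} are uniformly bounded and $\tau(X)<\infty$. Theorem~\ref{th:exist} thus gives another proof that $X$ admits a normal cycle.
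\end{remark}

\section{Optimality}\label{sec:sharp}

Small translations of a ball show that the linear rate in \eqref{eq:mainweak} cannot be improved. In the following examples the sets are close for both $\dhom$ and $\dacy$.

\begin{proposition}[Sharpness of the exponent and of the growth condition]
There are a smooth compact domain $X$ and constants $c,C>0$ with the following property. For small $\eps$, there are smooth domains $Y_\eps$ and $Y'_\eps$, images of $X$ by homeomorphisms moving points by at most $\eps$, such that:
\begin{itemize}
\item $\Mass(N_{Y_\eps})\le C$ and $\Flat(N_{Y_\eps}-N_X)\ge c\sqrt\eps$;
\item $\Mass(N_{Y'_\eps})\le C/\eps$, and $N_{Y'_\eps}$ does not converge weakly to $N_X$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $X$ agree with $\{x_d\le0\}$ in $[-2,2]^d$. Fix a nonzero smooth $\theta:\R^{d-1}\to[0,1]$ supported in $(-1,1)^{d-1}$. Replace the flat piece of boundary by the graph of $\eps\,\theta\sin(x_1/\ell)$.

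For $Y_\eps$, take $\ell=\sqrt\eps$. The second derivatives are bounded, and so is the mass. Let
\[
\psi=n_1\cos(x_1/\ell)\,dx_1\wedge\dots\wedge dx_{d-1},
\]
multiplied by a fixed cutoff equal to one near the normal bundles. Both $\psi$ and $d\psi$ are bounded uniformly in $\eps$. On the graph, $n_1=-\sqrt\eps\,\theta\cos(x_1/\ell)+O(\eps)$. Hence $|N_{Y_\eps}(\psi)-N_X(\psi)|\sim\frac12\sqrt\eps\int\theta$, which bounds the flat norm from below.

For $Y'_\eps$, take $\ell=\eps$. The $(1,1)$ entry of the Hessian is $O(1/\eps)$. The rest of its first row and column is $O(1)$, and all other entries are $O(\eps)$. So all its minors are $O(1/\eps)$, and so is the mass. The area of the boundary is the value of the normal cycle on a fixed smooth form. It exceeds that of $\partial X$ by an amount bounded away from zero.
\end{proof}

Taking many distant copies of the first example shows that the linear dependence on the masses in \eqref{eq:mainflat} is optimal as well.

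Our last example uses the fact that many short bars placed end to end have the Euler characteristic of one long bar. The same phenomenon underlies the instability of Euler calculus for sheaves \cite{Ber}. We realize it with sets whose normal cycles have bounded mass.

\begin{proposition}[Failure of continuity for polyhedra]
There are compact polyhedra $X_n\subset\R^3$ converging to a segment $X$ for both $\dhom$ and $\dacy$, such that $\Mass(N_{X_n})$ is bounded and $N_{X_n}$ does not converge weakly to $N_X$.
\end{proposition}

\begin{proof}
Put $p_i=(i,0,0)$, $q_i=(i+\frac43,(-1)^i,1)$ and $r_i=(i+\frac53,(-1)^i,-1)$. Consider the unions of three triangles
\[
P_i=[p_i,p_{i+1},q_i]\cup[p_i,q_i,r_i]\cup[p_i,r_i,p_{i+2}].
\]
Different $P_i$ meet only on the first axis. Let $X_n$ be the image of $P_0\cup\dots\cup P_{n-1}$ under $x\mapsto(x_1/(n+1),\delta_nx_2,\delta_nx_3)$, where $\delta_n\le1/n$ will be chosen. We keep the same names for the images. Let $X=[0,1]\times\{(0,0)\}$.

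In each $P_i$, collapse the first triangle from its free edge $[p_{i+1},q_i]$. Then collapse the second onto $[p_i,r_i]$, and the third onto the axis. Each step can be done along parallel segments in each triangle, so it has acyclic fibers. By the Vietoris--Begle theorem, so does the composite. The tracks stay in the $P_i$, which have diameter $O(1/n)$. So $X_n\to X$ in both senses.

For a generic direction $b$, the index $\chi(J_v)$ of $h_b$ at a vertex $v$ is $\sum(-1)^{\dim\sigma}$, over the open cells $\sigma$ whose highest vertex is $v$ \cite{Ban}. The cells of $P_i$ off the axis are $q_i$ and $r_i$, the three triangles, and the five edges $p_iq_i$, $p_ir_i$, $p_{i+1}q_i$, $q_ir_i$, $r_ip_{i+2}$.

If $h_b$ orders the vertices as $x_1$ does, the contributions of these cells cancel at each of $q_i$, $r_i$ and $p_{i+2}$. If it orders them as $-x_1$ does, they cancel at $q_i$ and $r_i$, and leave $+1$ at $p_i$ and $-1$ at $p_{i+1}$. Sum over $i$ and add the axis. The index measure is $\delta_{p_0}$ in the first case, and $\delta_{p_0}-\delta_{p_n}+\delta_{p_{n+1}}$ in the second.

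Choose $\delta_n$ so small that the remaining directions contribute at most $1/n$ to $\int_{\Sphere^2}\sum_v|\chi(J_v)|\,db$. This integral is the mass of $N_{X_n}$ above the vertices, so that part is bounded. The rest of the mass is bounded too: the total length of the edges and the total area are bounded, and each edge lies in a bounded number of triangles.

Finally, let $\psi$ be $x_1$ times the area form of the sphere of normals. Then
\[
N_{X_n}(\psi)=\int_{\Sphere^2}\sum_v\chi(J_v)\,x_1(v)\,db\longrightarrow0,
\]
whereas $N_X(\psi)=2\pi$.
\end{proof}

\end{document}
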